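\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\cri}{{\sf cr}}
\newcommand{\crl}{{\sf crl}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Critical lengths and volume comparison]{Critical lengths of loops and volume comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact and simply-connected Riemannian manifold with sectional curvature $K\ge 1$, the critical length defined by the lowest homology of the based or free loop space is at most $2\pi$. Rademacher proved that equality characterizes the round sphere. We give a short proof by volume comparison. In the case of equality, the end points of long geodesics of index at most $n-1$ cover almost all of a small ball around the base point. Bishop's inequality shows that all initial directions are needed for this, and it follows that the curvature is constant.
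\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $(M,g)$ be a compact and simply-connected Riemannian manifold of dimension $n\ge2$, with distance $d$. We write $\Omega_{pq}$ for the space of $H^1$-curves $\gamma:[0,1]\to M$ from $p$ to $q$, $\Omega_p=\Omega_{pp}$ for the \emph{based loop space}, $\Lambda$ for the \emph{free loop space}, and $\Lambda^0\subset\Lambda$ for the set of point curves. If $X$ is one of these spaces, $X^{\le a}$ is the subset on which the \emph{energy}
\[
E(\gamma)=\frac12\int_0^1\|\gamma'(t)\|^2\,dt
\]
is at most $a$. The \emph{critical value} $\cri(h)$ of a class $h$ in $H_*(\Omega_p)$, resp.\ $H_*(\Lambda,\Lambda^0)$, is the infimum of all $a\ge0$ such that $h$ comes from $H_*(\Omega_p^{\le a})$, resp.\ $H_*(\Lambda^{\le a},\Lambda^0)$.

Let $k\in\{1,\dots,n-1\}$ be the largest integer for which $M$ is $k$-connected. As in~\cite{Ra21}, homology is taken with coefficients in $\mathbb{Z}_s$, where $s$ is the least prime for which the groups below are non-zero. This choice plays no role in our arguments. The \emph{critical length} and the \emph{critical length at $p$} are
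\begin{align*}
\crl(M,g)&=\max\bigl\{\sqrt{2\,\cri(h)}\;;\;h\in H_k(\Lambda,\Lambda^0)\bigr\},\\
\crl_p(M,g)&=\max\bigl\{\sqrt{2\,\cri(h)}\;;\;h\in H_k(\Omega_p)\bigr\}.
\end{align*}
We abbreviate them by $\crl$ and $\crl_p$. Our aim is a simple proof of the following result.

\begin{theorem}[Rademacher {\cite[Thm.~1]{Ra21}}]
\label{thm:one}
Suppose that the compact and simply-connected Riemannian manifold $(M^n,g)$ has sectional curvature $K\ge1$.

\smallskip
(a) We have $\crl\le2\pi$, and $\crl_p\le 2\pi$ for every $p\in M$.

\smallskip
(b) If $\crl>\pi$, or if $\crl_p>\pi$ for some $p$, then $M$ is homeomorphic to $S^n$.

\smallskip
(c) If $\crl=2\pi$, or if $\crl_p=2\pi$ for some $p$, then $(M,g)$ is isometric to the round sphere of curvature $1$.
\end{theorem}

By the minimax principle of Birkhoff and Lusternik \& Fet, $\crl$ is the length of a non-trivial closed geodesic and $\crl_p$ is the length of a non-trivial geodesic loop at $p$. This gives the following consequence, cf.~\cite[Cor.~1]{Ra21}.

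\begin{corollary}
\label{cor:one}
If $(M,g)$ is as in Theorem~\ref{thm:one} and is not the round sphere of curvature $1$, then it carries a non-trivial closed geodesic of length $<2\pi$, and at each point a non-trivial geodesic loop of length $<2\pi$.
\end{corollary}

Earlier rigidity results for closed geodesics of length $2\pi$ are due to Toponogov for surfaces, and to Sugimoto and Ballmann, Thorbergsson \& Ziller for $1\le K\le4$; see~\cite[Sec.~1]{Ra21} for references. The statement about closed geodesics in Corollary~\ref{cor:one} was claimed in a preprint by Itokawa \& Kobayashi~\cite{IK}.

The difficult part of Theorem~\ref{thm:one} is (c). The proof in~\cite{Ra21}, which takes up an observation from~\cite{IK}, constructs explicit relative cycles at long geodesics by means of the second Rauch theorem and the gradient flow. These cycles are identified with the generators given by the Morse lemma and are followed to a degenerate geodesic loop. There they are deformed, using the equality case of the second Rauch theorem and Toponogov's maximal diameter theorem.

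We replace all these steps by one volume estimate. If $\crl_p=2\pi$, then almost every point of the ball $B(p,\epsilon)$ is reached from $p$ by a geodesic of index $\le n-1$ and length $\ge2\pi-\epsilon$. Such a geodesic has no interior conjugate point after time $\pi$, so Bishop's inequality applies to its second half. Comparing volumes and letting $\epsilon\to0$, we find that \emph{every} geodesic of length $2\pi$ starting at $p$ has index $\le n-1$. This forces $K\equiv1$. Morse theory is needed only in the non-degenerate case.

\begin{remark}
(a) For Parts (a) and (b) we follow the argument of~\cite{Ra21}, including the appeal to the Poincar\'e conjecture in (b). In particular, the idea of moving the end point from $p$ to a nearby regular value of $\exp_p$ is taken from~\cite[Lem.~1, 2]{Ra21}; see also~\cite{Ra22}. No result of these papers is assumed, and our proof of (c) does not use (b).

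(b) Combining Morse theory on $\Omega_{pq}$ with an integral of the Jacobian of $\exp_p$ goes back to Berger \& Bott~\cite{BB}, who estimated Betti numbers of loop spaces in this way. Deriving rigidity from volume comparison is familiar from Shiohama's proof~\cite{Sh} of Cheng's maximal diameter theorem. The new step here is to apply the comparison between the times $\pi$ and $2\pi$, to a ball shrinking to the base point.
\end{remark}

\section{Index and volume comparison results}
\label{sec:comparison}

In this section we assume $K\ge1$. Fix $p\in M$, let $S\subset T_pM$ be the unit sphere, and put $c_v(t)=\exp_p(tv)$ for $v\in S$. Using a parallel orthonormal frame we regard normal vector fields along $c_v$ as functions with values in $\mathbb{R}^{n-1}$. The curvature endomorphism $R(\,\cdot\,,c_v')c_v'$ then becomes a symmetric matrix $R_v(t)\ge\Id$. The \emph{index} $\ind(v,L)$ of $c_v|[0,L]$ is the index of the quadratic form
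\[
I(Y)=\int_0^L\bigl(\|Y'\|^2-\langle R_vY,Y\rangle\bigr)\,dt,
\qquad Y(0)=Y(L)=0 .
\]
By the Morse index theorem~\cite[Thm.~15.1]{Mi} it equals the number of $t\in(0,L)$ for which $c_v(t)$ is conjugate to $p$ along $c_v$, counted with multiplicity. In particular it is non-decreasing in $L$. It is also lower semicontinuous in $(v,L)$, because negative definiteness on a finite-dimensional space is an open condition. Hence the sets
\[
A_L=\{v\in S\;;\;\ind(v,L)\le n-1\}
\]
are closed, decrease as $L$ grows, and satisfy
\begin{equation}
\label{eq:intersection}
\bigcap_{0<L<2\pi}A_L=A_{2\pi}.
\end{equation}

The first lemma is the Morse--Schoenberg comparison together with its equality case. For closed geodesics the latter appears in~\cite[Lem.~3]{IK}.

\begin{lemma}
\label{lem:index}
(a) If $L>\pi$, then $\ind(v,L)\ge n-1$ for all $v\in S$.

\smallskip
(b) If $L\ge2\pi$ and $v\in A_L$, then $L=2\pi$ and $R_v=\Id$ on $[0,2\pi]$.
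\end{lemma}

\begin{proof}
For $U,V\in\mathbb{R}^{n-1}$ let $Y_{U,V}(t)=\sin(\pi t/L)\,U+\sin(2\pi t/L)\,V$. Then
\[
I(Y_{U,V})=\frac{\pi^2-L^2}{2L}\|U\|^2+\frac{4\pi^2-L^2}{2L}\|V\|^2
-\int_0^L\langle(R_v-\Id)Y_{U,V},Y_{U,V}\rangle\,dt .
\]
Taking $V=0$ gives (a). For $L\ge2\pi$ all three terms are non-positive, and the first is negative unless $U=0$. If $L>2\pi$, or if $R_v\ne\Id$ somewhere on $[0,L]$, there is a vector $V$ with $I(Y_{0,V})<0$. Then $I$ is negative definite on the $n$-dimensional space $\{Y_{U,\mu V}\,;\,U\in\mathbb{R}^{n-1},\mu\in\mathbb{R}\}$, so $v\notin A_L$.
\end{proof}

Let $J_v$ be the matrix solution of the Jacobi equation $J_v''+R_vJ_v=0$ with $J_v(0)=0$ and $J_v'(0)=\Id$. The continuous function
\[
j(v,t)=|\det J_v(t)|
\]
is the Jacobian of the map $S\times(0,\infty)\to M$, $(v,t)\mapsto c_v(t)$, with respect to the product measure $dv\,dt$. The next lemma is Bishop's comparison~\cite[Ch.~11]{BC}, started at time $\pi$. Since this lies beyond the usual range, we include the computation.

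\begin{lemma}
\label{lem:bishop}
If $3\pi/2<L\le2\pi$ and $v\in A_L$, then
\[
j(v,L)\le j(v,3\pi/2)\,|\sin L|^{n-1}.
\]
\end{lemma}

\begin{proof}
A conjugate point at a time $t\in(\pi,L)$ would give $\ind(v,L)\ge\ind(v,t)+1\ge n$, by Lemma~\ref{lem:index}(a). So $J=J_v$ is invertible on $(\pi,L)$. On this interval $B=J'J^{-1}$ satisfies $B'+B^2+R_v=0$. It is symmetric, since $J^TJ'-(J')^TJ$ is constant and vanishes at $0$. The function $y(t)=j(v,t)^{1/(n-1)}$ satisfies $y'/y=\tr B/(n-1)$ on $(\pi,L)$. By the Cauchy--Schwarz inequality,
\[
\frac{y''}{y}=\Bigl(\frac{\tr B}{n-1}\Bigr)^2-\frac{\tr (B^2)}{n-1}-\frac{\tr R_v}{n-1}\le-1 .
\]
Fix $a\in(\pi,3\pi/2)$ and let $z(t)=\sin(t-a)$, which is positive on $(a,L]$. The function $y'z-yz'$ is negative at $a$ and has derivative $(y''+y)z\le0$ on $[a,L)$. Hence $y/z$ decreases on $(a,L]$, and
\[
y(L)\le y(3\pi/2)\,\frac{\sin(L-a)}{\sin(3\pi/2-a)} .
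\]
Now let $a\to\pi$.
\end{proof}

\section{Morse theory and critical lengths}
\label{sec:morse}

We use the following standard facts, cf.~\cite[\S\S16--18]{Mi}, and~\cite{Pa} for $H^1$-curves. By Sard's theorem almost every $q\in M$ is a regular value of $\exp_p$. For such $q$ the critical points of $E$ on $\Omega_{pq}$, i.e.\ the geodesics from $p$ to $q$, are non-degenerate, and only finitely many lie below any given level. On passing a critical level, the sublevel set changes up to homotopy by attaching one cell for each geodesic on that level, of dimension equal to its index. Consequently, if $a$ is a regular value of $E$ and all geodesics of index $k$ in $\Omega_{pq}$ have energy $<a$, then
\begin{equation}
\label{eq:onto}
H_k(\Omega_{pq}^{\le a})\longrightarrow H_k(\Omega_{pq})\quad\text{is surjective.}
\end{equation}

\begin{lemma}
\label{lem:geodesic}
Let $q$ be a regular value of $\exp_p$ with $0<d(p,q)<\crl_p$. Then there is a geodesic from $p$ to $q$ of index $k$ and of length at least $\crl_p-d(p,q)$.
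\end{lemma}

\begin{proof}
Put $r=d(p,q)$ and suppose that all geodesics of index $k$ in $\Omega_{pq}$ are shorter than $\crl_p-r$. Then there are only finitely many of them, so~\eqref{eq:onto} holds with $a=b^2/2$ for some $b\in(0,\crl_p-r)$.

Let $\lambda=b/(b+r)$ and fix a minimal geodesic from $q$ to $p$. For $\gamma\in\Omega_{pq}$ let $\zeta(\gamma)\in\Omega_p$ be the loop which runs through $\gamma$ on $[0,\lambda]$ and through this geodesic on $[\lambda,1]$, both reparametrized affinely. Being concatenation with a fixed path, $\zeta:\Omega_{pq}\to\Omega_p$ is a homotopy equivalence. If $E(\gamma)\le b^2/2$, then
\[
2E(\zeta(\gamma))=\frac{2E(\gamma)}{\lambda}+\frac{r^2}{1-\lambda}\le(b+r)^2 .
\]
By~\eqref{eq:onto} every $h\in H_k(\Omega_p)$ therefore satisfies $\sqrt{2\,\cri(h)}\le b+r<\crl_p$. This contradicts the definition of $\crl_p$.
\end{proof}

The free loop space enters only through the following inequality, noted in~\cite[Rem.~1(c)]{Ra21}.

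\begin{lemma}
\label{lem:free}
For every $p\in M$ we have $\crl\le\crl_p$.
\end{lemma}

\begin{proof}
The evaluation $\Lambda\to M$, $\gamma\mapsto\gamma(0)$, is a fibration with fibre $\Omega_p$ and $k$-connected base. So the pair $(\Lambda,\Omega_p)$ is $k$-connected, and $H_k(\Omega_p)\to H_k(\Lambda)$ is surjective. The map $H_k(\Lambda)\to H_k(\Lambda,\Lambda^0)$ is also surjective, because $\Lambda^0$ is a retract of $\Lambda$. Since $\Omega_p^{\le a}\subset\Lambda^{\le a}$, the composition does not increase critical values.
\end{proof}

\section{Proof of Theorem 1}
\label{sec:proof}

(a) If $\crl_p>2\pi$, we apply Lemma~\ref{lem:geodesic} to a regular value $q\ne p$ sufficiently close to $p$. We obtain a geodesic of length $>2\pi$ and index $k\le n-1$, contrary to Lemma~\ref{lem:index}(b). Together with Lemma~\ref{lem:free} this shows
\[
\crl\le\crl_p\le2\pi\qquad\text{for all }p\in M.
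\]
In particular it suffices to prove (b) and (c) under the hypothesis on $\crl_p$.

\medskip

(b) If $\crl_p>\pi$, we obtain in the same way a geodesic of length $>\pi$ and index $k$. Lemma~\ref{lem:index}(a) gives $k=n-1$. Thus $M$ is $(n-1)$-connected, i.e.\ a homotopy sphere. A closed smooth manifold homotopy equivalent to $S^n$ is homeomorphic to $S^n$. This is classical for $n=2$, and is due to Perelman for $n=3$ (see~\cite{MT}), to Freedman~\cite{Fr} for $n=4$ and to Smale~\cite{Sm} for $n\ge5$.

\medskip

(c) Let $\crl_p=2\pi$ and $0<\epsilon<\pi/2$. By Lemma~\ref{lem:geodesic}, almost every point of the ball $B(p,\epsilon)$ has the form $c_v(L)$ with $L\ge2\pi-\epsilon$ and $\ind(v,L)=k\le n-1$. Here $L\le2\pi$ by Lemma~\ref{lem:index}(b). So, up to a null set, the ball lies in the image of the compact set
\[
\{(v,L)\;;\;2\pi-\epsilon\le L\le2\pi,\ v\in A_L\}
\]
under the map $(v,L)\mapsto c_v(L)$. The volume of this image is at most the integral of the Jacobian. Using Lemma~\ref{lem:bishop}, the inequality $|\sin L|\le2\pi-L$ and the inclusion $A_L\subset A_{2\pi-\epsilon}$, we get
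\[
\vol B(p,\epsilon)\le\int_{2\pi-\epsilon}^{2\pi}\int_{A_L}j(v,L)\,dv\,dL
\le\frac{\epsilon^n}{n}\int_{A_{2\pi-\epsilon}}j(v,3\pi/2)\,dv .
\]
Divide by $\epsilon^n/n$ and let $\epsilon\to0$. The left hand side tends to $\vol(S)$. By~\eqref{eq:intersection} and dominated convergence we conclude that
\begin{equation}
\label{eq:volume}
\vol(S)\le\int_{A_{2\pi}}j(v,3\pi/2)\,dv .
\end{equation}
For $v\in A_{2\pi}$, Lemma~\ref{lem:index}(b) gives
\begin{equation}
\label{eq:jacobi}
J_v(t)=\sin t\cdot\Id\qquad(0\le t\le2\pi),
\end{equation}
so the integrand in~\eqref{eq:volume} equals $1$. Hence the closed set $A_{2\pi}$ has full measure in $S$. Therefore $A_{2\pi}=S$, and~\eqref{eq:jacobi} holds for all $v\in S$.

By~\eqref{eq:jacobi} and the Gauss lemma, the map $(v,t)\mapsto c_v(t)$ pulls $g$ back to the metric $dt^2+\sin^2t\;g_S$ on $S\times(0,\pi)$, where $g_S$ is the standard metric of $S$. This is the round metric of curvature $1$ in polar coordinates, so $K\equiv1$ on the image of $S\times(0,\pi)$. The image is dense in $M$, because minimal geodesics have index $0$ and thus length $\le\pi$ by Lemma~\ref{lem:index}(a). Hence $K\equiv1$ on $M$. Being complete and simply-connected, $(M,g)$ is isometric to the round sphere of curvature $1$. \qed

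\begin{thebibliography}{99}

\bibitem{BB} M.~Berger \& R.~Bott, Sur les vari\'et\'es \`a courbure strictement positive, \emph{Topology} 1 (1962), 301--311.

\bibitem{BC} R.~L.~Bishop \& R.~J.~Crittenden, \emph{Geometry of manifolds}, Academic Press, New York, 1964.

\bibitem{Fr} M.~H.~Freedman, The topology of four-dimensional manifolds, \emph{J.~Differential Geom.} 17 (1982), 357--453.

\bibitem{IK} Y.~Itokawa \& R.~Kobayashi, The length of the shortest closed geodesics on a positively curved manifold, arXiv:0805.2793.

\bibitem{Mi} J.~Milnor, \emph{Morse theory}, Ann.\ of Math.\ Studies 51, Princeton Univ.\ Press, Princeton, 1963.

\bibitem{MT} J.~Morgan \& G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math.\ Monographs 3, Amer.\ Math.\ Soc., Providence, 2007.

\bibitem{Pa} R.~S.~Palais, Morse theory on Hilbert manifolds, \emph{Topology} 2 (1963), 299--340.

\bibitem{Ra21} H.-B.~Rademacher, Critical values of homology classes of loops and positive curvature, \emph{J.~Differential Geom.} 119 (2021), 141--159; arXiv:1707.09618.

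\bibitem{Ra22} H.-B.~Rademacher, Upper bounds for the critical values of homology classes of loops, arXiv:2203.14051.

\bibitem{Sh} K.~Shiohama, A sphere theorem for manifolds of positive Ricci curvature, \emph{Trans.\ Amer.\ Math.\ Soc.} 275 (1983), 811--819.

\bibitem{Sm} S.~Smale, Generalized Poincar\'e's conjecture in dimensions greater than four, \emph{Ann.\ of Math.} (2) 74 (1961), 391--406.

\end{thebibliography}

\end{document}
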